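\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{Variance-Reduced Accelerated Proximal Methods: Efficient Limit Theorems and Confidence Statements without Nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study variable sample-size first-order methods for minimizing the sum of a smooth, strongly convex expectation and a closed convex function. For the proximal gradient, accelerated and heavy-ball schemes, we prove limit theorems that allow non-Gaussian limits, and we find the exact range of batch growth rates in the Gaussian case. We then add a Hessian-free correction stage that uses a vanishing fraction of the samples. The resulting one-pass method takes $\mathcal O(\sqrt\kappa\ln n)$ proximal steps for $n$ samples and condition number $\kappa$. It agrees with sample average approximation up to $o_P(n^{-1/2})$, without strict complementarity or any other condition on the nonsmooth term. Its expected suboptimality is asymptotically within a factor $4$ of the local minimax risk. For polyhedral problems and regular nonlinear programs, degenerate or not, it attains the exact minimax constant. An example shows that exact optimality fails in general. Finally, we construct confidence regions from a single run.
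\end{abstract}

\section{Introduction}
The subject of this paper is the composite stochastic program
\begin{equation}\label{prob}
\min_{x\in\R^m}\ \phi(x)\triangleq f(x)+h(x),\qquad f(x)\triangleq\E[F(x,\xi)],
\end{equation}
where $f$ is smooth and strongly convex and $h$ is closed and convex. Constraints are modeled by taking $h$ to be an indicator function. The solution is denoted by $x^*$.

Sample average approximation (SAA) replaces $f$ by an average over $n$ stored samples. Under mild conditions its rescaled error converges to a positively homogeneous function of a Gaussian vector \cite{shapiro,king}. This function may be nonlinear when $x^*$ is \emph{degenerate}, for instance when an active constraint has a zero multiplier. Stochastic approximation (SA) instead discards each sample after use. For $h=0$, averaged SA has the same limit as SAA \cite{pj}. Duchi and Ruan \cite{dr} and Davis, Drusvyatskiy and Jiang \cite{ddj} obtained this conclusion for constrained and nonsmooth problems, with matching local minimax bounds. Their results require nondegeneracy: strict complementarity, or a smooth solution map together with an active manifold.

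Lei and Shanbhag \cite{ls} studied SA with a constant steplength and growing batches, which retains the iteration complexity of deterministic methods. For $h=0$ they proved central limit theorems (CLTs) for the gradient, accelerated and heavy-ball schemes, and built confidence regions from independent replications.

\medskip\noindent{\bf Gaps and motivation.}
(i) The CLTs of \cite{ls} cover only part of the range of batch growth rates, and constrained and nonsmooth problems are left open there.
(ii) Their limiting error per sample is in general larger than that of SAA. At degenerate solutions, we know of no one-pass first-order method that has been shown to match SAA. The closest result, due to Khamaru \cite{kh}, allows any convex $h$ but loses a logarithmic factor. He also sketches how to reduce this factor asymptotically to a constant.
(iii) The confidence regions of \cite{ls} need several runs. The single-run regions of Yan and Liu \cite{yl} need strict complementarity.

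\medskip\noindent{\bf Relationship to other schemes.}
Our correction stage is in the spirit of one-step estimation, whose proximal version \cite{bd} uses a scaling matrix. We avoid this matrix in two ways. The first queries gradients at extrapolated points, an idea used for a different purpose in implicit gradient transport \cite{igt}. The second uses the control variate of SVRG \cite{svrg}, which also underlies \cite{fgks,kh,jp}. For linear objectives, Yang and Yuan \cite{yy} express the local minimax regret as a Jensen gap. They show that SAA attains the sharp constant at smooth instances, and the optimal rate, with instance-dependent constants, more generally. We use their representation in Section~\ref{sec:opt}.

\medskip\noindent{\bf Outline and contributions.}
Section~\ref{sec:alg} presents the algorithms. The results are as follows.

\noindent{\bf (I) Limit theorems for the three schemes.} Theorem~\ref{thm:last} extends the CLTs of \cite{ls} to \eqref{prob} and to all batch sizes with $N_k/N_{k+1}\to\rho\in(0,1]$. It gives the sharp threshold for $\rho$ in the Gaussian case.

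\noindent{\bf (II) Efficiency for every $h$.} Theorem~\ref{thm:main}, our main result, shows that the corrected method matches SAA for every closed convex $h$. It needs either a Hessian of $f$ at $x^*$, or a mean-square Lipschitz oracle that can be evaluated twice on a few samples. Proposition~\ref{prop:imp} shows that the conclusion fails if both are dropped.

\noindent{\bf (III) Optimality.} Theorem~\ref{thm:opt} gives local minimax optimality up to a factor $4$ for every $h$, and exact optimality for the standard degenerate problems. Proposition~\ref{prop:stein} shows that exact optimality for every $h$ is false, for our method and for SAA alike.

\noindent{\bf (IV) Confidence statements.} Theorem~\ref{thm:ci} gives single-run regions for every $h$.

\medskip\noindent{\bf Notations.} Norms are Euclidean, and $\prox_{\alpha h}(p)\triangleq\argmin_x\{\alpha h(x)+\frac12\|x-p\|^2\}$. The letter $C$ denotes a constant that may change from line to line and never depends on $k$ or $n$.

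\section{Variable Sample-size Proximal Algorithms}\label{sec:alg}
We have i.i.d.\ samples $\xi_1,\xi_2,\dots$ and a measurable gradient oracle $G(x,\xi)$. Let
\[
d(x)\triangleq\E\|G(x,\xi)-G(x^*,\xi)\|^2 .
\]

\begin{assumption}\label{a1}
(i) $f$ is $\eta$-strongly convex on $\R^m$ with an $L$-Lipschitz gradient, where $0<\eta<L$, and $\kappa\triangleq L/\eta$.
(ii) $h$ is proper, closed and convex.
(iii) $\E G(x,\xi)=\nabla f(x)$, $\E\|G(x^*,\xi)\|^2<\infty$, $d(x)\le\nu^2(1+\|x-x^*\|^2)$, and $d(x)\to0$ as $x\to x^*$.
\end{assumption}

Assumption~\ref{a1} is in force throughout. It does not require $G(\cdot,\xi)$ to be continuous. We write
\[
G(x,\xi)=\nabla f(x)+\eps(\xi)+\Delta(x,\xi),\qquad \eps(\xi)\triangleq G(x^*,\xi)-\nabla f(x^*).
\]
Both noise terms are centered, and $\E\|\Delta(x,\xi)\|^2\le d(x)$. Let $\mathbf S$ be the covariance of $\eps(\xi)$, and let $\bar\eps_n\triangleq n^{-1}\sum_{i\le n}\eps(\xi_i)$. For every $\iota>0$ there is $C_\iota$ such that
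\begin{equation}\label{dmod}
d(x)\le\iota+C_\iota\|x-x^*\|^2 .
\end{equation}
The next three assumptions are used only where stated.

\begin{assumption}\label{a2}
$\nabla f$ is differentiable at $x^*$, with derivative $\mathbf H$.
\end{assumption}
\begin{assumption}\label{a3}
$d(x)\le C\|x-x^*\|^2$ for all $x$.
\end{assumption}
\begin{assumption}\label{a4}
For the steplength $\alpha$ in use, $\prox_{\alpha h}$ is directionally differentiable at $p^*\triangleq x^*-\alpha\nabla f(x^*)$, with derivative $\Pi:\R^m\to\R^m$.
\end{assumption}

Under Assumption~\ref{a2}, the remainder $b(x)\triangleq\nabla f(x)-\nabla f(x^*)-\mathbf H(x-x^*)$ satisfies
\[
\|b(x)\|=\varrho(x)\|x-x^*\|,\qquad \varrho\le2L,\qquad \varrho(x)\to0\ \text{ as }x\to x^*.
\]
Assumption~\ref{a4} allows degeneracy. It holds for every semialgebraic $h$, because a bounded semialgebraic difference quotient has a one-sided limit. Since the proximal map is nonexpansive, $\Pi$ is nonexpansive and positively homogeneous, and
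\begin{equation}\label{proxexp}
\prox_{\alpha h}(p^*+u)=x^*+\Pi(u)+o(\|u\|).
\end{equation}

\subsection{Gradient, Accelerated and Heavy-Ball Methods}
\begin{algo}\label{alg1}
Given $x_{-1}=x_0$, parameters $\alpha>0$ and $\beta,\omega\ge0$, and batch sizes $N_k$, iterate
\begin{equation}\label{iter}
y_k=x_k+\omega(x_k-x_{k-1}),\qquad x_{k+1}=\prox_{\alpha h}\big(x_k+\beta(x_k-x_{k-1})-\alpha g_k\big),
\end{equation}
where $g_k$ is the average of $G(y_k,\xi)$ over $N_k$ fresh samples.
\end{algo}

For $h=0$, the choices $\beta=\omega=0$, $\omega=\beta$ and $\omega=0$ give the gradient, accelerated and heavy-ball schemes of \cite{ls}. Define $w_k\triangleq g_k-\nabla f(y_k)$ and $s_k\triangleq(x_k-x^*,x_{k-1}-x^*)$. The following deterministic estimate is of a known type \cite{srb,ipiano}. It is proved in Appendix~\ref{app:stab}.

\begin{lemma}\label{lem:stab}
In each case below there are $q\in(0,1)$ and $C$ such that, for every starting pair and every error sequence $\{w_k\}$,
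\begin{equation}\label{iss}
\|s_k\|^2\le C\Big(q^k\|s_0\|^2+\sum_{j<k}q^{k-1-j}\|w_j\|^2\Big).
\end{equation}
(a) $\omega=0$, $\beta\in[0,1)$ and $\alpha<2(1-\beta)/L$.\\
(b) $\alpha\le1/L$ and $\omega=\beta=\frac{1-\gamma}{1+\gamma}$ with $\gamma=\sqrt{\alpha\eta}$. Here any $q\in(1-\gamma,1)$ is allowed.\\
(c) $h=0$, $f$ is quadratic, and the error-free linear recursion has spectral radius less than $1$.\\
In cases (a) and (b), the constants depend on $f$ and $h$ only through $\eta$ and $L$.
\end{lemma}

\begin{lemma}\label{lem:ms}
In the setting of Lemma~\ref{lem:stab}, let $N_k\to\infty$ and $N_k/N_{k+1}\to\rho\in(0,1]$. Then $\E\|w_k\|^2\le C/N_k$. If $\rho>q$, then $\E\|s_k\|^2\le C/N_k$. If $\rho<1$, then $s_k\to0$ and $w_k\to0$ almost surely.
\end{lemma}
\begin{proof}
Let $a_k$ be the expectation of the bracket in \eqref{iss}. Assumption~\ref{a1}(iii) gives $\E\|w_k\|^2\le C(1+a_k)/N_k$, so
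\[
a_{k+1}=qa_k+\E\|w_k\|^2\le(q+C/N_k)a_k+C/N_k .
\]
Hence $a_k\le C(\tilde q^{\,k}+\sum_{j<k}\tilde q^{\,k-j}/N_j)$ for any $\tilde q\in(q,1)$. In particular, $a_k$ is bounded. For any $\tilde\rho\in(0,\rho)$ we have $N_k/N_j\le C\tilde\rho^{\,j-k}$ when $j\le k$. Taking $\tilde q<\tilde\rho$ proves the second claim. If $\rho<1$, then $\sum_k1/N_k$ and $\sum_ka_k$ are finite, which proves the third.
\end{proof}

\subsection{A Corrected Method}
\begin{algo}\label{alg2}
Take parameters as in Lemma~\ref{lem:stab}(a) or (b), and $\rho\in(q,1)$. For a budget of $n$ samples, set
\[
\lambda=n^{1/3},\qquad M=\lceil\sqrt n\rceil,\qquad J=1+\Big\lceil\frac{\ln n}{\ln(1/\rho)}\Big\rceil,\qquad n_1=n-JM,
\]
where $n$ is large enough that $n_1\ge n/2$.

\emph{Stage 1.} Run Algorithm~\ref{alg1} with $N_k=\lceil\rho^{-k}\rceil$ until $n_1$ samples have been used. The last batch may be incomplete. Let $z_i$ be the point at which $\xi_i$ was used, and record
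\[
\bar z=\frac1{n_1}\sum_{i\le n_1}z_i,\qquad \bar g=\frac1{n_1}\sum_{i\le n_1}G(z_i,\xi_i).
\]

\emph{Stage 2.} Restart \eqref{iter} from $x_{-1}=x_0=\bar z$. Take $J$ steps with $M$ fresh samples each, replacing $G$ by one of
\begin{align*}
\text{(A)}\quad \tilde G(x,\xi)&=\bar g+\lambda^{-1}\big(G(\bar z+\lambda(x-\bar z),\xi)-\bar g\big),\\
\text{(B)}\quad \tilde G(x,\xi)&=\bar g+G(x,\xi)-G(z_I,\xi).
\end{align*}
In (B), a new index $I$ is drawn uniformly from $\{1,\dots,n_1\}$ for each sample. Return $\hat x_n=x_J$.
\end{algo}

The purpose of the extrapolation in (A) is to divide the noise by $\lambda$ while keeping the constants $\eta$ and $L$. Variant (A) makes exactly $n$ oracle calls and stores $\mathcal O(1)$ vectors. Variant (B) makes $n+\mathcal O(\sqrt n\ln n)$ calls and stores $\mathcal O(\ln n)$ vectors. With the accelerated parameters, $\alpha=1/L$ and $\rho=1-1/(2\sqrt\kappa)$, both take $\mathcal O(\sqrt\kappa\ln n)$ proximal steps.

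\section{Limit Theorems for the Last Iterate}
Let $U_k\triangleq\sqrt{N_{k-1}}\,s_k$ and $\mathbf A\triangleq\big((1+\beta)\mathbf I-\alpha(1+\omega)\mathbf H,\ \ \alpha\omega\mathbf H-\beta\mathbf I\big)\in\R^{m\times2m}$. For $U=(U^{(1)},U^{(2)})$, define
\[
\Phi(U,Z)\triangleq\big(\Pi(\rho^{-1/2}\mathbf AU-\alpha Z),\ \rho^{-1/2}U^{(1)}\big).
\]
Let $\mathcal P$ be the Markov kernel $U\mapsto\Phi(U,Z)$ with $Z\sim N(0,\mathbf S)$. When $\Pi$ is linear, we write $\Phi(U,Z)=\rho^{-1/2}\mathbf PU-\alpha\mathbf BZ$ with
\[
\mathbf B=\begin{pmatrix}\Pi\\ \mathbf 0\end{pmatrix},\qquad \mathbf P=\mathbf B\mathbf A+\begin{pmatrix}\mathbf 0&\mathbf 0\\ \mathbf I&\mathbf 0\end{pmatrix},
\]
and denote the spectral radius of $\mathbf P$ by $r$.

\begin{theorem}[Limit law of Algorithm~\ref{alg1}]\label{thm:last}
Let Assumptions~\ref{a2} and~\ref{a4} hold, take parameters as in Lemma~\ref{lem:stab}, and let $N_k\to\infty$ with $N_k/N_{k+1}\to\rho\in(0,1]$.

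(i) Suppose $\mathbf S\succ0$. If $\{U_k\}$ is tight, which holds whenever $\rho>q$, then $\mathcal P$ has a unique invariant law and $U_k$ converges to it in distribution.

(ii) Suppose $\Pi$ is linear. If $\rho>r^2$, then
\[
U_k\xrightarrow{d}N(0,\mathbf\Sigma),\qquad \mathbf\Sigma=\alpha^2\sum_{t\ge0}\rho^{-t}\mathbf P^t\mathbf B\mathbf S\mathbf B^T(\mathbf P^t)^T .
\]
If $\rho\le r^2$ and $\mathbf S\succ0$, then $\{U_k\}$ is not tight.
\end{theorem}
\begin{proof}
The update can be written as
\begin{equation}\label{loc}
x_{k+1}=\prox_{\alpha h}\big(p^*+\mathbf As_k-\alpha b(y_k)-\alpha w_k\big).
\end{equation}
Suppose first that $\{U_k\}$ is tight. Let $Z_k$ be $N_k^{-1/2}$ times the sum of $\eps(\xi)$ over batch $k$. It is independent of $U_k$ and converges in law to $N(0,\mathbf S)$. The conditional second moment of $\sqrt{N_k}w_k-Z_k$ is at most $d(y_k)=o_P(1)$. Thus \eqref{proxexp} and \eqref{loc} give $U_{k+1}=\Phi(U_k,Z_k)+o_P(1)$.

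By a diagonal argument, every subsequence has a further subsequence along which $U_{k-l}$ converges to a law $\mu_l$ for each $l\ge0$. These laws satisfy
\begin{equation}\label{entr}
\{\mu_l\}\text{ is tight},\qquad \mu_l=\mu_{l+1}\mathcal P .
\end{equation}
If \eqref{entr} determines $\mu_0$, then $U_k$ converges, and its limit is the only invariant law.

(i) Tightness for $\rho>q$ follows from Lemma~\ref{lem:ms}. For uniqueness we use a minorization argument, as in \cite{mt}. Let $p_1,p_2$ be the arguments of $\Pi$ in two consecutive steps of the chain started at $U$. The state after these steps is $(\Pi(p_2),\rho^{-1/2}\Pi(p_1))$. The density of $(p_1,p_2)$ is positive and jointly continuous in $(U,p_1,p_2)$. So for each ball there are $\vartheta\in(0,1)$ and a probability measure $\pi$ with $\mathcal P^2(U,\cdot)\ge\vartheta\pi$ for all $U$ in the ball.

Let $\{\mu_l\}$ and $\{\mu_l'\}$ satisfy \eqref{entr}. Given $\iota>0$, choose a ball to which all these laws give mass at least $1-\iota$. The positive and negative parts of $\mu_l-\mu_l'$ have a common mass $\tau_l\le1$, and each gives the ball mass at least $\tau_l-\iota$. Hence $\tau_l\le\tau_{l+2}-\vartheta(\tau_{l+2}-\iota)$. Iterating gives $\tau_0\le\iota$, so $\mu_0=\mu_0'$.

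(ii) Let $\rho>r^2$. We first prove tightness. For $\rho=1$ this is Lemma~\ref{lem:ms}. For $\rho<1$, that lemma and \eqref{loc} give, almost surely,
\[
s_{k+1}=\mathbf Ps_k-\alpha\mathbf Bw_k+o(\|s_k\|+\|w_k\|).
\]
Choose $\tilde r\in(r,\sqrt\rho)$ and a norm $|\cdot|$ in which $\mathbf P$ has operator norm less than $\tilde r$. Then $|s_{k+1}|\le\tilde r|s_k|+C\|w_k\|$ beyond an almost surely finite index $k_0$. Therefore
\[
\sqrt{N_k}\,|s_k|\le\sqrt{N_k}\,\tilde r^{\,k-k_0}|s_{k_0}|+C\sqrt{N_k}\sum_{j<k}\tilde r^{\,k-1-j}\|w_j\|\qquad(k\ge k_0).
\]
The first term tends to zero almost surely and the second has bounded expectation. This proves tightness.

By \eqref{entr}, $\mu_0$ is the convolution of the image of $\mu_l$ under $(\rho^{-1/2}\mathbf P)^l$ with $N(0,\mathbf\Sigma_l)$. Here $\mathbf\Sigma_l$ is the sum of the first $l$ terms of $\mathbf\Sigma$. Letting $l\to\infty$ gives $\mu_0=N(0,\mathbf\Sigma)$.

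Now let $\rho\le r^2$ and $\mathbf S\succ0$, and suppose $\{U_k\}$ is tight. The convolution formula still holds. Let $v$ be a complex left eigenvector of $\mathbf P$ for an eigenvalue of modulus $r$. If $v^*\mathbf B=0$, then $v$ would be a left eigenvector of the nilpotent matrix $\mathbf P-\mathbf B\mathbf A$, which is impossible since $r>0$. Hence $v^*\mathbf\Sigma_lv\to\infty$. So $a^T\mathbf\Sigma_la\to\infty$, where $a$ is the real or the imaginary part of $v$. The characteristic function of $\mu_0$ then vanishes at every nonzero multiple of $a$, contradicting its continuity at the origin.
\end{proof}

\begin{remark}
For $h=0$ we have $\Pi=\mathbf I$. Part (ii) then covers the parameter ranges of all eight CLTs in \cite{ls}, with polynomial batch sizes corresponding to $\rho=1$. For the accelerated scheme, \cite{ls} shows $r\le1-\gamma$ and assumes $\rho>1-\gamma$, whereas $\rho>(1-\gamma)^2$ suffices. We also do not need the quadratic bound on $b(x)$ assumed there. Our noise hypothesis is different: it concerns the oracle, rather than batch means along the trajectory.
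\end{remark}

\begin{remark}\label{rem:fail}
Neither the last iterate nor the averaged iterate matches SAA. Let $m=1$, $G(x,\xi)=x-\xi$ with $\xi\sim N(0,1)$, and let $h$ be the indicator of $[0,\infty)$. Take $\alpha=1$ and $\beta=\omega=0$. The SAA solution is the positive part of the sample mean, and equals $x^*=0$ with probability $1/2$. The iterate $x_{k+1}$ is the positive part of the last batch mean, so for $\rho<1$ its error is inflated by the factor $(1-\rho)^{-1/2}$. The average of the iterates equals $0$ with probability tending to zero.
\end{remark}

\section{Efficient Limit Theorems}
For $\theta\in\R^m$, define the solution map of the tilted problem by
\[
\sigma(\theta)\triangleq\argmin_x\{\phi(x)-\theta^Tx\}.
\]
It is $1/\eta$-Lipschitz, and $x=\sigma(\theta)$ if and only if $\theta\in\partial\phi(x)$. The oracle for the tilted problem is $G-\theta$. We allow small tilts because Section~\ref{sec:opt} needs them; problem \eqref{prob} is the case $\theta=0$.

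\begin{theorem}[Expansion of Algorithm~\ref{alg2}]\label{thm:main}
Use variant (A) under Assumption~\ref{a2}, or variant (B) under Assumption~\ref{a3}. Fix $c\ge0$, and run Algorithm~\ref{alg2} with the oracle $G-\theta$, where $\|\theta\|\le c/\sqrt n$. Then $\hat x_n=\sigma(\hat\theta_n)$ for a random vector $\hat\theta_n$ that satisfies, uniformly in $\theta$,
\[
\E\|\hat\theta_n-(\theta-\bar\eps_n)\|^2=o(1/n).
\]
For variant (B), the right side can be replaced by $Cn^{-3/2}\ln n$.
\end{theorem}
\begin{proof}
All bounds and limits below are uniform in $\theta$. Call a random vector \emph{negligible} if its second moment is $o(1/n)$. Put
\[
\bar\eps=\bar\eps_{n_1},\qquad\theta^\circ=\theta-\bar\eps,\qquad x^\circ=\sigma(\theta^\circ).
\]
Since $\E\|\bar\eps_n-\bar\eps\|^2=(1/n_1-1/n)\tr\mathbf S\le Cn^{-3/2}\ln n$, it suffices to estimate $\hat\theta_n-\theta^\circ$.

\emph{Step 1: the first stage.} We include $-\theta$ in the errors $w_k$. The batch containing sample $i$ has nominal size $N_k$ within constant factors of $i$. Hence $N_k\|\theta\|^2\le C$ for every batch that is started, and the proof of Lemma~\ref{lem:ms} applies unchanged. It gives
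\begin{equation}\label{zi}
\E\|z_i-x^*\|^2\le C/i,\qquad \E\|\bar z-x^*\|^2\le C/n,
\end{equation}
where the second bound follows from the first by Minkowski's inequality. By \eqref{dmod}, $\E d(z_i)\to0$ as $i\to\infty$. The vector $\bar\Delta\triangleq n_1^{-1}\sum_i\Delta(z_i,\xi_i)$ is an average of martingale differences, so
\begin{equation}\label{Dbar}
\E\|\bar\Delta\|^2\le n_1^{-2}\sum_{i\le n_1}\E d(z_i)=o(1/n).
\end{equation}
Under Assumption~\ref{a3}, this is at most $Cn^{-2}\ln n$.

\emph{Step 2: the problem solved by the second stage.} Given Stage 1, the mean of the Stage 2 oracle is the gradient of a function $\tilde f$:
\begin{align*}
\text{(A)}\quad\nabla\tilde f(x)&=\bar g+\lambda^{-1}\big(\nabla f(\bar z+\lambda(x-\bar z))-\theta-\bar g\big),\\
\text{(B)}\quad\nabla\tilde f(x)&=\nabla f(x)-\theta^\circ+\bar\Delta .
\end{align*}
In both cases $\tilde f$ is $\eta$-strongly convex with an $L$-Lipschitz gradient. Define
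\[
e\triangleq\nabla\tilde f(x^\circ)-\nabla f(x^\circ)+\theta^\circ .
\]
Then $x^\circ$ minimizes $\tilde f(x)-e^Tx+h(x)$. In case (B) we have $e=\bar\Delta$.

\emph{Step 3: $e$ is negligible in case (A).} Let $e_1=\bar\Delta+n_1^{-1}\sum_ib(z_i)$ and $x^\lambda=\bar z+\lambda(x^\circ-\bar z)$. Expanding $\nabla f$ at $x^*$ gives
\begin{align}
\bar g&=\nabla f(x^*)+\mathbf H(\bar z-x^*)-\theta^\circ+e_1,\label{gbar}\\
e&=e_1-b(x^\circ)+\lambda^{-1}\big(b(x^\lambda)-\bar\eps-e_1\big).\label{eform}
\end{align}
To control the terms involving $b$ we need uniform integrability. Say that nonnegative variables $Y_l$, possibly depending also on $n$ and $\theta$, have property (U) if $Y_l\le Y_l'+Y_l''$, where the family of all $Y_l'$ is uniformly integrable and $\E Y_l''$ is bounded and tends to $0$ as $l\to\infty$. Property (U) passes to sums $\sum_jc_{lj}Y_j$ with nonnegative weights of bounded total such that $c_{lj}\to0$ for each $j$. Moreover, since $\varrho$ is bounded,
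\begin{equation}\label{ui}
Y_l\text{ has (U) and }X_l\xrightarrow{P}x^*\quad\Longrightarrow\quad\E[\varrho(X_l)^2Y_l]\to0 .
\end{equation}

The variables $N_j\|w_j\|^2$ have (U). Indeed, squares of normalized i.i.d.\ sums with finite variance are uniformly integrable, $N_j\|\theta\|^2$ is bounded, and the part due to $\Delta$ has expectation at most $\E d(y_j)\to0$. By \eqref{iss} and $q<\rho$, the variables $N_k\|s_k\|^2$ have (U), and hence so do $i\|z_i-x^*\|^2$. The Cauchy--Schwarz inequality gives
\[
n\|\bar z-x^*\|^2\le C\sum_{i\le n_1}(ni)^{-1/2}\cdot i\|z_i-x^*\|^2,
\]
so the left side has (U). The same is true of $n\|x^\circ-x^*\|^2\le n\|\theta^\circ\|^2/\eta^2$, and therefore of $n\lambda^{-2}\|x^\lambda-x^*\|^2$. In particular $x^\lambda\xrightarrow{P}x^*$, because $\lambda^2/n\to0$.

By \eqref{ui}, $b(x^\circ)$ and $b(x^\lambda)/\lambda$ are negligible, and $\E\|b(z_i)\|^2=o(1/i)$. Minkowski's inequality and \eqref{Dbar} then show that $e_1$ is negligible. So is $\bar\eps/\lambda$. By \eqref{eform}, $e$ is negligible.

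\emph{Step 4: convergence of the second stage.} From now on $x_j,y_j$ denote the Stage 2 iterates, and $\tilde s_j=(x_j-x^\circ,x_{j-1}-x^\circ)$. Stage 2 is the recursion \eqref{iter} for $\tilde f(x)-e^Tx+h(x)$ with errors $\tilde w_j=e+\zeta_j$, where $\zeta_j$ is the sampling error. The conditional variance of one sample at $y_j$ is at most
\[
\text{(A)}\quad C\lambda^{-2}\big(1+\|\bar z+\lambda(y_j-\bar z)-x^*\|^2\big),\qquad\text{(B)}\quad 2d(y_j)+\frac2{n_1}\sum_{i\le n_1}d(z_i).
\]
Using \eqref{zi} and $\E\|x^\circ-x^*\|^2\le C/n$, we obtain
\[
\E\|\tilde w_j\|^2\le\tau_n+\frac CM\,\E\|\tilde s_j\|^2 ,
\]
where $\tau_n=2\E\|e\|^2+C/(\lambda^2M)=o(1/n)$ in case (A), and $\tau_n=Cn^{-3/2}\ln n$ in case (B).

Apply Lemma~\ref{lem:stab} pathwise to this problem, and let $\tilde a_j$ be the expectation of the bracket in \eqref{iss}. Then $\tilde a_0\le C/n$, and for large $n$,
\[
\tilde a_{j+1}\le(q+C/M)\tilde a_j+\tau_n\le\rho\,\tilde a_j+\tau_n .
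\]
Since $\rho^{J-1}\le1/n$, the second moments of $\tilde s_{J-1}$, $\tilde s_J$ and $\tilde w_{J-1}$ are at most $C(\tau_n+n^{-2})$.

\emph{Step 5: the last step.} Let $p=x_{J-1}+\beta(x_{J-1}-x_{J-2})$, and let $\tilde g=\nabla\tilde f(y_{J-1})-e+\tilde w_{J-1}$ be the last batch gradient. The definition of the proximal map gives
\[
\hat\theta_n\triangleq\nabla f(x_J)+(p-x_J)/\alpha-\tilde g\in\partial\phi(x_J),
\]
so $\hat x_n=\sigma(\hat\theta_n)$. By the definition of $e$,
\[
\hat\theta_n-\theta^\circ=\big(\nabla f(x_J)-\nabla f(x^\circ)\big)-\big(\nabla\tilde f(y_{J-1})-\nabla\tilde f(x^\circ)\big)+(p-x_J)/\alpha-\tilde w_{J-1}.
\]
Its norm is at most $C(\|\tilde s_J\|+\|\tilde s_{J-1}\|+\|\tilde w_{J-1}\|)$, and Step 4 completes the proof.
\end{proof}

To derive limit laws, let $\psi$ be the convex conjugate of $\phi$, so that $\nabla\psi=\sigma$. Define
\[
\psi_n(t)\triangleq n\big(\psi(t/\sqrt n)-\psi(0)\big)-\sqrt n\,t^Tx^*,\qquad\nabla\psi_n(t)=\sqrt n\big(\sigma(t/\sqrt n)-x^*\big).
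\]

\begin{lemma}\label{lem:sig}
Let Assumptions~\ref{a2} and~\ref{a4} hold with $\alpha<2/L$. Then $\nabla\psi_n(t)\to\sigma'(t)$ and $\psi_n(t)\to\psi_\infty(t)\triangleq\frac12t^T\sigma'(t)$ locally uniformly, where $\sigma'(t)$ is the unique solution of $u=\Pi(u-\alpha\mathbf Hu+\alpha t)$.
\end{lemma}
\begin{proof}
The equation has a unique solution because $\|\mathbf I-\alpha\mathbf H\|<1$, and this solution is positively homogeneous in $t$. The identity $\sigma(\theta)=\prox_{\alpha h}(\sigma(\theta)-\alpha\nabla f(\sigma(\theta))+\alpha\theta)$ and \eqref{proxexp} show that every cluster point of the bounded sequence $\nabla\psi_n(t)$ solves the equation. The maps $\nabla\psi_n$ are uniformly Lipschitz, so convergence is locally uniform. Integrating along rays gives the limit of $\psi_n$.
\end{proof}

\begin{corollary}\label{cor}
Take $\theta=0$ in Theorem~\ref{thm:main}.

(i) Let $\delta(n)^2\triangleq n\E\|\sigma(-\bar\eps_n)-x^*\|^2$. Then $(n\E\|\hat x_n-x^*\|^2)^{1/2}=\delta(n)+o(1)$. For variant (B), the remainder is $\mathcal O(n^{-1/4}\sqrt{\ln n})$.

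(ii) Suppose $F(\cdot,\xi)$ is finite and convex, with $G(x,\xi)\in\partial_xF(x,\xi)$. Let $x_n^{\rm SAA}$ minimize $n^{-1}\sum_{i\le n}F(x,\xi_i)+h(x)$. Then $\sqrt n(\hat x_n-x_n^{\rm SAA})\xrightarrow{P}0$.

(iii) Under Assumptions~\ref{a2} and~\ref{a4}, with $Z\sim N(0,\mathbf S)$,
\[
\sqrt n(\hat x_n-x^*)\xrightarrow{d}\sigma'(Z),\qquad n\big(\phi(\hat x_n)-\phi(x^*)\big)\xrightarrow{d}\tfrac12Z^T\sigma'(Z).
\]
\end{corollary}
\begin{proof}
Part (i) holds because $\sigma$ is Lipschitz. For (iii), put $\hat t=\sqrt n\hat\theta_n$, so that $\hat t\xrightarrow{d}Z$. The two quantities equal $\nabla\psi_n(\hat t)$ and $\hat t^T\nabla\psi_n(\hat t)-\psi_n(\hat t)$, and Lemma~\ref{lem:sig} applies.

For (ii), write $x=x^*+u/\sqrt n$ and
\[
Y_i(u)=F(x,\xi_i)-F(x^*,\xi_i)-G(x^*,\xi_i)^T(x-x^*),\qquad W_n(u)=\sum_{i\le n}\big(Y_i(u)-\E Y_i(u)\big).
\]
By convexity, $0\le Y_i(u)\le(G(x,\xi_i)-G(x^*,\xi_i))^T(x-x^*)$. Hence $\E W_n(u)^2\le\|u\|^2d(x)\to0$. The function $W_n(u)+\frac L2\|u\|^2$ is convex, since $\nabla f$ is $L$-Lipschitz. Random convex functions that converge pointwise in probability to a deterministic limit do so uniformly on compact sets \cite{pollard}. Thus $W_n\to0$ in probability, uniformly on compact sets.

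Up to a constant, $n$ times the SAA objective equals $n(\phi(x)+\bar\eps_n^Tx)+W_n(u)$. The first term is $\eta$-strongly convex in $u$, with minimizer $u_n=\sqrt n(\sigma(-\bar\eps_n)-x^*)=O_P(1)$. For any $\iota>0$, with probability tending to one, $|W_n|<\eta\iota^2/4$ on the closed ball of radius $\iota$ about $u_n$. The convex SAA objective is then larger on the boundary of the ball than at its center, so its minimizers lie in the ball. Theorem~\ref{thm:main} now gives (ii).
\end{proof}

\begin{remark}
For $h=0$, the limit in (iii) is the Polyak--Juditsky law $N(0,\mathbf H^{-1}\mathbf S\mathbf H^{-1})$. In the example of Remark~\ref{rem:fail}, it is the positive part of a Gaussian. The quantity $\delta(n)$ is the benchmark of \cite{kh}, where the bound on $n\E\|\hat x_n-x^*\|^2$ has leading term $7\ln n\cdot\delta(n/\ln n)^2$. Part (i) has leading term $\delta(n)^2$, although the constant in our remainder is not explicit.
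\end{remark}

One would like Theorem~\ref{thm:main} to hold with neither a Hessian nor repeated evaluations. This is impossible, as we prove in Appendix~\ref{app:imp}.

\begin{proposition}\label{prop:imp}
Let $m=1$, $h=0$, $\chi(t)=\max\{t,2t\}$, and $G(x,\xi)=\chi(x-a)+\xi$ with $\xi\sim N(0,1)$. Assumptions~\ref{a1} and~\ref{a3} hold for each $a\in\R$. No method that evaluates each of its $n$ samples at a single, adaptively chosen point satisfies $\hat x_n=\sigma(-\bar\eps_n)+o_P(n^{-1/2})$ for every $a$.
\end{proposition}

\section{Local Minimax Optimality}\label{sec:opt}
In this section $\mathbf S\succ0$ and $Z\sim N(0,\mathbf S)$. The loss of a point $x$ in the tilted problem is its suboptimality,
\[
\ell_\theta(x)\triangleq\phi(x)-\theta^Tx+\psi(\theta).
\]
For the lower bound we use the oracle $\nabla f(x)-\xi$ with $\xi\sim N(\theta,\mathbf S)$, and define
\[
R_n(c)\triangleq\inf_{\tilde x}\ \sup_{\|\theta\|\le c/\sqrt n}n\,\E_\theta\,\ell_\theta(\tilde x).
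\]
The infimum is over all randomized functions of $\xi_1,\dots,\xi_n$, which may use $f$, $h$ and $\mathbf S$. Let $\hat R_n(c)$ be the same supremum for Algorithm~\ref{alg2}, run as in Theorem~\ref{thm:main} with any oracle whose noise covariance at $x^*$ is $\mathbf S$. Put
\[
R\triangleq\lim_{c\to\infty}\liminf_{n\to\infty}R_n(c),\qquad\hat R\triangleq\lim_{c\to\infty}\limsup_{n\to\infty}\hat R_n(c).
\]

\begin{theorem}[Optimality of Algorithm~\ref{alg2}]\label{thm:opt}
(i) For every closed convex $h$ and every $c_0$,
\[
\lim_{c\to\infty}\limsup_{n\to\infty}\big(\hat R_n(c_0)-4R_n(c)\big)\le0 .
\]
(ii) Let Assumptions~\ref{a2} and~\ref{a4} hold. Let $\Lambda$ be the supremum of $\tr(\nabla\sigma'(t)\mathbf S)$ over the points $t$ where $\sigma'$ is differentiable. Then $\Lambda/2\le R\le\hat R\le\Lambda$.

\noindent(iii) Suppose in addition that, for a closed convex cone $K$ and a matrix $\mathbf Q\succ0$,
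\begin{equation}\label{cone}
\sigma'(t)=\argmin_{u\in K}\{\tfrac12u^T\mathbf Qu-t^Tu\}.
\end{equation}
Let $\mathbf\Gamma$ be the linear map obtained by replacing $K$ with its span in \eqref{cone}. Then $R=\hat R=\frac12\tr(\mathbf\Gamma\mathbf S)$.
\end{theorem}

Formula \eqref{cone} is classical, with $K$ the critical cone \cite{bs}. It holds with $\mathbf Q=\mathbf H$ when $h$ is polyhedral, which includes linear constraints and the $\ell_1$ norm. It also holds for convex $C^2$ constraints with linearly independent active gradients, with $\mathbf Q$ the Hessian of the Lagrangian. Strict complementarity, as assumed in \cite{dr,ddj}, makes $K$ a subspace.

\begin{proof}
Define
\[
D_n(t,t')=\psi_n(t)-\psi_n(t')-\nabla\psi_n(t')^T(t-t'),\qquad V_n(t)=\E D_n(t,t+Z).
\]
For $\theta=t/\sqrt n$ we have $n\ell_\theta(\sigma(t'/\sqrt n))=D_n(t,t')\le\|t-t'\|^2/(2\eta)$. Thus $V_n(t)$ is the rescaled risk of the rule $\sigma(\bar\xi_n)$ in the Gaussian model.

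\emph{Risk of the algorithm.} The three-point identity for Bregman divergences gives
\[
|D_n(t,t')-D_n(t,t'')|\le\eta^{-1}\|t'-t''\|\big(\|t-t''\|+\tfrac12\|t'-t''\|\big).
\]
By the CLT and equality of second moments, $-\sqrt n\,\bar\eps_n$ can be coupled with $Z$ at $L^2$ distance $o(1)$. Theorem~\ref{thm:main} therefore gives
\begin{equation}\label{risk}
\hat R_n(c)=\sup_{\|t\|\le c}V_n(t)+o(1).
\end{equation}
In particular, $R\le\hat R$.

\emph{Lower bound.} The statistic $X=\sqrt n\,\bar\xi_n=t+Z$ is sufficient. Under a prior on $t$, the posterior expected loss is minimized by $\sigma(\E[t|X]/\sqrt n)$. So the Bayes risk is the Jensen gap $\E\psi_n(t)-\E\psi_n(\E[t|X])$, as in \cite{yy}. For the prior $N(t_0,v\mathbf S)$ it equals
\[
\mathcal B_n(t_0,v)=\E\psi_n(t_0+\sqrt v\,Z)-\E\psi_n\big(t_0+vZ/\sqrt{v+1}\big).
\]
Condition this prior on $\|t\|\le c$. The Bayes rule for the conditioned prior has Bayes risk at most $R_n(c)$, and its posterior mean has norm at most $c$. Evaluating that rule under the full prior gives
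\begin{equation}\label{lb}
\mathcal B_n(t_0,v)\le R_n(c)+\frac1{2\eta}\E\big[(\|t\|+c)^2\,\mathbf 1_{\{\|t\|>c\}}\big].
\end{equation}
The last term does not depend on $n$. It vanishes as $c\to\infty$, uniformly for bounded $t_0$.

(i) The function $a(s)=\E\psi_n(t_0+sZ)$ is convex, and $a(1)\ge a(0)$. Hence
\begin{equation}\label{ap}
V_n(t_0)=a(0)-a(1)+a'(1)\le a'(1).
\end{equation}
Take $v=(1+\sqrt5)/2$, so that $v^2=v+1$ and $\sqrt v>5/4$. Then
\[
\mathcal B_n(t_0,v)=a(\sqrt v)-a(1)\ge(\sqrt v-1)a'(1)\ge V_n(t_0)/4 .
\]
Together with \eqref{risk} and \eqref{lb}, this proves (i).

(ii) By Lemma~\ref{lem:sig} and dominated convergence, $V_n$ and $\mathcal B_n$ converge locally uniformly to the corresponding quantities $V_\infty$ and $\mathcal B_\infty$ for $\psi_\infty$. By \eqref{ap} and Gaussian integration by parts,
\[
V_\infty(t)\le\E[Z^T\sigma'(t+Z)]=\E\tr(\nabla\sigma'(t+Z)\mathbf S)\le\Lambda .
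\]
So $\hat R\le\Lambda$. If $\sigma'$ is differentiable at $t_0$, homogeneity gives $\sigma'(st_0+u)-\sigma'(st_0)\to\nabla\sigma'(t_0)u$ as $s\to\infty$. By \eqref{lb} and dominated convergence,
\[
R\ge\lim_{s\to\infty}\mathcal B_\infty(st_0,v)=\frac12\,\frac v{v+1}\tr(\nabla\sigma'(t_0)\mathbf S).
\]
Letting $v\to\infty$ gives $R\ge\Lambda/2$.

(iii) The vector $\sigma'(t)$ is the projection of $\mathbf\Gamma t$ onto $K$ in the inner product defined by $\mathbf Q$. Nonexpansiveness of this projection gives
\[
(\sigma'(t)-\sigma'(t'))^T(t-t')\le(t-t')^T\mathbf\Gamma(t-t').
\]
Integrating along a segment yields $V_\infty(t)\le\frac12\E[Z^T\mathbf\Gamma Z]$, so $\hat R\le\frac12\tr(\mathbf\Gamma\mathbf S)$. If $u_0$ lies in the relative interior of $K$, then $\sigma'=\mathbf\Gamma$ near $\mathbf Qu_0$. Thus $\Lambda\ge\tr(\mathbf\Gamma\mathbf S)$, and (ii) gives the reverse bound.
\end{proof}

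Some restriction such as \eqref{cone} is needed for exact optimality. The following is proved in Appendix~\ref{app:stein}.

\begin{proposition}\label{prop:stein}
There are a quadratic $f$, a semialgebraic convex $h$ on $\R^4$, and $\mathbf S\succ0$ for which $\sup_{n,c}R_n(c)<\hat R$. In this example SAA is not locally asymptotically minimax either.
\end{proposition}

\section{Confidence Regions of the Optimal Solution}
Since the limit in Corollary~\ref{cor} need not be Gaussian, we pivot on the optimality condition instead of the estimation error. This follows the idea of the normal-map regions of Lu and Budhiraja \cite{lb} for SAA over polyhedra.

Run Stage 1 once, with $\theta=0$. Let $\hat{\mathbf S}$ be the sample covariance of the vectors $G(z_i,\xi_i)$. Put $\tau=n^{-1/6}$. For each coordinate vector $\mathbf e_l$, let $g^{(l)}$ be the average of $G(\bar z+\tau\mathbf e_l,\xi)$ over $M$ additional samples. Let $\hat{\mathbf H}$ have columns $(g^{(l)}-\bar g)/\tau$. Define
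\[
\mathcal E_n\triangleq\Big\{(x,v):\ v\in\partial h(x),\ \ n\big\|\hat{\mathbf S}^{-1/2}\big(\bar g+\hat{\mathbf H}(x-\bar z)+v\big)\big\|^2\le\chi^2_{m,1-\delta}\Big\},
\]
where $\chi^2_{m,1-\delta}$ is the $(1-\delta)$-quantile of the $\chi^2_m$ law. Let $\mathcal X_n$ be the set of first components of $\mathcal E_n$.

\begin{theorem}\label{thm:ci}
Let Assumption~\ref{a2} hold and $\mathbf S\succ0$. For every closed convex $h$,
\[
\Prob\big((x^*,-\nabla f(x^*))\in\mathcal E_n\big)\to1-\delta,\qquad\operatorname{diam}\mathcal X_n=O_P(n^{-1/2}).
\]
Hence $\liminf_n\Prob(x^*\in\mathcal X_n)\ge1-\delta$, with equality if $h$ is differentiable at $x^*$.
\end{theorem}
\begin{proof}
Since $\E\|G(z_i,\xi_i)-G(x^*,\xi_i)\|^2=\E d(z_i)\to0$, the law of large numbers gives $\hat{\mathbf S}\xrightarrow{P}\mathbf S$. By \eqref{gbar},
\[
(\hat{\mathbf H}-\mathbf H)\mathbf e_l=\tau^{-1}\big(b(\bar z+\tau\mathbf e_l)+O_P(M^{-1/2})-\bar\eps-e_1\big)=o_P(1).
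\]
Using \eqref{gbar} again,
\[
\bar g+\hat{\mathbf H}(x^*-\bar z)-\nabla f(x^*)=\bar\eps+e_1+(\mathbf H-\hat{\mathbf H})(\bar z-x^*)=\bar\eps+o_P(n^{-1/2}).
\]
As $-\nabla f(x^*)\in\partial h(x^*)$, the coverage claims follow from the CLT.

Any two pairs in $\mathcal E_n$ satisfy $\|\hat{\mathbf H}(x-x')+v-v'\|\le O_P(n^{-1/2})$, with a bound that does not depend on the pairs. Take the inner product with $x-x'$ and use the monotonicity of $\partial h$. This gives $(\eta-o_P(1))\|x-x'\|\le O_P(n^{-1/2})$.
\end{proof}

\section{Conclusions}
A variable sample-size accelerated method, followed by a short correction, matches SAA on strongly convex composite problems whether or not the solution is degenerate. It also yields confidence regions from one run.

Several points remain open. We have not found the best constants in Theorem~\ref{thm:opt}(i)--(ii); Proposition~\ref{prop:stein} shows only that they exceed one. Theorem~\ref{thm:last} omits the case where $\Pi$ is nonlinear and $\mathbf S$ is singular. As in \cite{ls}, we take $f$ to be strongly convex on all of $\R^m$, and our methods may query points outside the domain of $h$. Our results therefore do not contain those of \cite{ddj} on variational inequalities, or on problems whose curvature comes only from the constraints.

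\appendix
\section{Proof of Lemma~\ref{lem:stab}}\label{app:stab}
In case (c) the recursion is linear, and \eqref{iss} follows from Gelfand's formula and the Cauchy--Schwarz inequality. For the other cases, put $u_k=x_k-x_{k-1}$ and $E_k=\phi(x_k)-\phi(x^*)$. The update gives
\begin{equation}\label{sub}
(\beta u_k-u_{k+1})/\alpha-\nabla f(y_k)-w_k\in\partial h(x_{k+1}).
\end{equation}
Adding $\nabla f(x_{k+1})$ produces a subgradient of $\phi$. Strong convexity then gives
\begin{equation}\label{pl}
\tfrac\eta2\|x_{k+1}-x^*\|^2\le E_{k+1}\le C\big(\|u_{k+1}\|^2+\|u_k\|^2+\|w_k\|^2\big).
\end{equation}
Nonexpansiveness of the proximal map and \eqref{pl} give $E_1+\|s_1\|^2\le C(\|s_0\|^2+\|w_0\|^2)$. It therefore suffices to find $\mathcal L_k$, comparable to $E_k+\|s_k\|^2$, such that $\mathcal L_{k+1}\le q\mathcal L_k+C\|w_k\|^2$ for $k\ge1$.

(a) Let $c=(1-\beta)/\alpha-L/2>0$. The subgradient inequality for \eqref{sub} and smoothness of $f$ give
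\[
E_{k+1}-E_k\le-\big(\tfrac1\alpha-\tfrac L2\big)\|u_{k+1}\|^2+\tfrac\beta\alpha u_k^Tu_{k+1}-w_k^Tu_{k+1}.
\]
With $\mathcal L_k=E_k+(\frac\beta{2\alpha}+\frac c2)\|u_k\|^2$, Young's inequality yields
\[
\mathcal L_{k+1}+\tfrac c4\|u_{k+1}\|^2+\tfrac c2\|u_k\|^2\le\mathcal L_k+\|w_k\|^2/c .
\]
By \eqref{pl}, $(1+c')\mathcal L_{k+1}\le\mathcal L_k+C\|w_k\|^2$ for some $c'>0$.

(b) Let $\mathcal G=(y_k-x_{k+1})/\alpha$. From \eqref{sub}, smoothness and strong convexity, for every $x$,
\begin{equation}\label{basic}
\phi(x_{k+1})\le\phi(x)+\mathcal G^T(y_k-x)-\tfrac\alpha2\|\mathcal G\|^2-\tfrac\eta2\|y_k-x\|^2+w_k^T(x-x_{k+1}).
\end{equation}
Put $v_k=x_{k-1}+u_k/\gamma$ and $\bar v=(1-\gamma)v_k+\gamma y_k$. Then $y_k-x_k=\gamma(v_k-y_k)$ and $v_{k+1}=\bar v-(\gamma/\eta)\mathcal G$. Combine \eqref{basic} at $x=x_k$ and $x=x^*$ with weights $1-\gamma$ and $\gamma$, dropping one nonpositive term:
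\[
E_{k+1}\le(1-\gamma)E_k+\gamma\mathcal G^T(\bar v-x^*)-\tfrac\alpha2\|\mathcal G\|^2-\tfrac{\gamma\eta}2\|y_k-x^*\|^2+\gamma w_k^T(x^*-v_{k+1}).
\]
Add the identity
\[
\tfrac\eta2\|v_{k+1}-x^*\|^2=\tfrac\eta2\|\bar v-x^*\|^2-\gamma\mathcal G^T(\bar v-x^*)+\tfrac\alpha2\|\mathcal G\|^2
\]
and use convexity of the squared norm. For $\mathcal L_k=E_k+\frac\eta2\|v_k-x^*\|^2$ and any $\iota\in(0,1)$, we obtain
\[
\mathcal L_{k+1}\le(1-\gamma)\mathcal L_k+\gamma w_k^T(x^*-v_{k+1})\le(1-\gamma)\mathcal L_k+\iota\mathcal L_{k+1}+\frac{\gamma^2\|w_k\|^2}{2\eta\iota}.
\]
This gives $q=(1-\gamma)/(1-\iota)$. Comparability follows from $x_{k-1}=(x_k-\gamma v_k)/(1-\gamma)$. \qed

\section{Proof of Proposition~\ref{prop:imp}}\label{app:imp}
Here $\sigma(\theta)=a+\chi^{-1}(\theta)$ and $\bar\eps_n=\bar\xi_n$. Suppose such a method exists. Let
\[
p_n(a)=\Prob_a\big(\sqrt n\,|\hat x_n-a-\chi^{-1}(-\bar\xi_n)|>1/20\big).
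\]
By dominated convergence, $\int_0^2p_n(a)\,da\to0$. So there are $a=a_n$ and $a'=a+n^{-1/2}$ with $p_n(a)+p_n(a')\to0$.

Let $z_i$ be the query points. Observations that have noise $\xi_i$ under $a$ have noise $\xi_i+\delta_i$ under $a'$, where
\[
\delta_i=\chi(z_i-a)-\chi(z_i-a')\in[n^{-1/2},2n^{-1/2}]
\]
is determined before step $i$. Hence $d\Prob_a/d\Prob_{a'}$ has second moment at most $e^4$ under $\Prob_{a'}$. By the Cauchy--Schwarz inequality, the failure event for $a'$, viewed as an event about the observations, also has vanishing $\Prob_a$-probability.

Put $T=-\sqrt n\,\bar\xi_n$ and $D=n^{-1/2}\sum_i\delta_i\in[1,2]$. With $\Prob_a$-probability tending to one,
\begin{equation}\label{kink}
|\chi^{-1}(T)-\chi^{-1}(T-D)-1|\le1/10 .
\end{equation}
This forces $D\le1.1$ if $T\le0$, and $D\ge1.8$ if $T\ge2$.

Take $n$ even, and split $T=T_1+T_2$ and $D=D_1+D_2$ according to the two halves of the sample. Since $D_2\in[1/2,1]$, \eqref{kink} forces $D_1\le0.6$ if $T\le0$, and $D_1\ge0.8$ if $T\ge2$. But $T_1$ and $T_2$ have law $N(0,1/2)$, and $T_2$ is independent of $(T_1,D_1)$. On $\{|T_1|\le1\}$, whatever the value of $D_1$, one of the events $\{T_2\le-3\}$ and $\{T_2\ge3\}$ violates \eqref{kink}. So \eqref{kink} fails with probability at least $\Prob(|T_1|\le1)\Prob(T_2\ge3)>0$, a contradiction. \qed

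\section{Proof of Proposition~\ref{prop:stein}}\label{app:stein}
The construction uses a superharmonic function on $\R^3$, as in Stein's phenomenon. For $t=(s,y)\in\R\times\R^3$, let $\chi(t)=|s|^3/\|t\|$, with $\chi(0)=0$. This function is homogeneous of degree two and is $C^2$ away from the origin, with a bounded Hessian. Its Laplacian in $y$ is $-3|s|^5/\|t\|^5\le0$.

Set $\psi=\frac12\|t\|^2+\iota\chi$, with $\iota>0$ so small that $\frac12\mathbf I\preceq\nabla^2\psi\preceq2\mathbf I$. Let $\phi$ be the conjugate of $\psi$. It is $\frac12$-strongly convex with a $2$-Lipschitz gradient. Take $f=\frac14\|x\|^2$ and $h=\phi-f$, which is convex and semialgebraic. Then $x^*=0$, Assumptions~\ref{a2} and~\ref{a4} hold, and $\psi_n=\psi$ for all $n$. Write $D=D_n$ and $V=V_n$.

Let $\mathbf S=\operatorname{diag}(\delta,1,1,1)$, so that $\Lambda\le3+2\delta$. Consider first $\delta=0$ and $t=(s,0)$ with $s=1/2$. Write $Z=(0,Y)$. Then
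\[
\chi(t)-\chi(t+Z)+\nabla\chi(t+Z)^TZ\ge s^2-2s^3/\|Y\| .
\]
Since $\E\|Y\|^{-1}=\sqrt{2/\pi}$, we get $V(t)\ge\frac32+\frac\iota4(1-\sqrt{2/\pi})>\frac32$. By continuity and \eqref{risk}, we can fix $\delta>0$ such that
\[
\hat R=\sup_tV(t)>\Lambda/2 .
\]
The Hessian $\nabla^2\psi$ is homogeneous of degree zero and continuous on the unit sphere. Dominated convergence thus gives $\limsup_{\|t\|\to\infty}V(t)\le\Lambda/2$. Fix $R'\in(\Lambda/2,\hat R)$. The set $\mathcal K=\{t:V(t)\ge R'\}$ is compact.

Consider the rule $\tilde x=n^{-1/2}(\sigma(X)-\tau\tanh X)$, where $X=t+Z$ and $\tanh$ acts coordinatewise. Homogeneity, smoothness of $\phi$, and $\nabla\phi(\sigma(X))=X$ give
\[
n\ell_\theta(\tilde x)\le D(t,X)-\tau Z^T\tanh X+4\tau^2 .
\]
By Gaussian integration by parts, $\E[Z^T\tanh X]=\sum_i\mathbf S_{ii}\,\E\cosh^{-2}(X_i)$. This is positive for all $t$, and at least some $c'>0$ on $\mathcal K$. The rescaled risk of $\tilde x$ is therefore at most $\max\{\hat R-c'\tau,R'\}+4\tau^2$, for all $t$ and $n$. For small $\tau>0$ this is less than $\hat R$. Finally, SAA in the Gaussian model is the rule $\sigma(\bar\xi_n)$, whose rescaled risk is $V$. \qed

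\begin{thebibliography}{99}
\bibitem{igt} S. Arnold, P.-A. Manzagol, R. Babanezhad, I. Mitliagkas, N. Le Roux. Reducing the variance in online optimization by transporting past gradients. \emph{NeurIPS}, 2019.
\bibitem{bd} R. Bassett, J. Deride. One-step estimation with scaled proximal methods. arXiv:2004.14521.
\bibitem{bs} J. F. Bonnans, A. Shapiro. \emph{Perturbation Analysis of Optimization Problems}. Springer, 2000.
\bibitem{ddj} D. Davis, D. Drusvyatskiy, L. Jiang. Asymptotic normality and optimality in nonsmooth stochastic approximation. \emph{Ann. Statist.} 52, 2024. arXiv:2301.06632.
\bibitem{dr} J. Duchi, F. Ruan. Asymptotic optimality in stochastic optimization. \emph{Ann. Statist.} 49, 2021.
\bibitem{fgks} R. Frostig, R. Ge, S. Kakade, A. Sidford. Competing with the empirical risk minimizer in a single pass. \emph{COLT}, 2015.
\bibitem{jp} L. Jiang, A. Pananjady. Instance-optimal stochastic convex optimization: Can we improve upon sample-average and robust stochastic approximation? arXiv:2603.25657.
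\bibitem{svrg} R. Johnson, T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. \emph{NeurIPS}, 2013.
\bibitem{kh} K. Khamaru. Stochastic optimization with constraints: A non-asymptotic instance-dependent analysis. arXiv:2404.00042.
\bibitem{king} A. King, R. T. Rockafellar. Asymptotic theory for solutions in statistical estimation and stochastic programming. \emph{Math. Oper. Res.} 18, 1993.
\bibitem{ls} J. Lei, U. V. Shanbhag. Variance-reduced accelerated first-order methods: Central limit theorems and confidence statements. \emph{Math. Oper. Res.} 50(2):1364--1397, 2025. arXiv:2006.07769.
\bibitem{lb} S. Lu, A. Budhiraja. Confidence regions for stochastic variational inequalities. \emph{Math. Oper. Res.} 38, 2013.
\bibitem{mt} S. Meyn, R. Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.
\bibitem{ipiano} P. Ochs, Y. Chen, T. Brox, T. Pock. iPiano: Inertial proximal algorithm for nonconvex optimization. \emph{SIAM J. Imaging Sci.} 7, 2014.
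\bibitem{pollard} D. Pollard. Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory} 7, 1991.
\bibitem{pj} B. Polyak, A. Juditsky. Acceleration of stochastic approximation by averaging. \emph{SIAM J. Control Optim.} 30, 1992.
\bibitem{srb} M. Schmidt, N. Le Roux, F. Bach. Convergence rates of inexact proximal-gradient methods for convex optimization. \emph{NeurIPS}, 2011.
\bibitem{shapiro} A. Shapiro. Asymptotic properties of statistical estimators in stochastic programming. \emph{Ann. Statist.} 17, 1989.
\bibitem{yl} W. Yan, Y. Liu. Stochastic approximation based confidence regions for stochastic variational inequalities. arXiv:2203.09933.
\bibitem{yy} H. Yang, M. Yuan. Geometry, local minimax risk, and the limits of sample average approximation in linear stochastic optimization. arXiv:2611.25007.
\end{thebibliography}
\end{document}
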